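\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{reminder}[thm]{Reminder}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kb}{\bar k}
\newcommand{\A}{\mathbf A}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\tE}{\widetilde E}
\newcommand{\tH}{\widetilde H}
\newcommand{\tU}{\widetilde U}
\newcommand{\tA}{\widetilde A}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
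\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\SL}{SL}

\title[Embedding problems and zero-cycles]{Embedding problems and zero-cycles\\ on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz and Wittenberg proved that the Brauer--Manin obstruction controls zero-cycles on all homogeneous spaces of linear algebraic groups over number fields. They proved the same for rational points when the group is semisimple and simply connected and the stabiliser is finite and supersolvable. We give a short proof of both theorems. Descent under tori and the fibration theorems of the original proof are replaced by a direct induction on embedding problems, based on Poitou--Tate duality and Chebotarev's theorem. The theorem on zero-cycles is then deduced from the theorem on rational points.
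\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways to realise a finite group $H$ as a Galois group over a number field. One can solve a succession of embedding problems by class field theory, as Scholz, Reichardt and Shafarevich did. One can also look for rational points on the homogeneous space $\SL_n/H$. The second approach places the problem under a general conjecture of Colliot-Th\'el\`ene.

\begin{conj}\label{conj:points}
On a smooth, proper, rationally connected variety $X$ over a number field $k$, the closure of $X(k)$ in $X(\A_k)$ is the Brauer--Manin set $X(\A_k)^{\Br(X)}$.
\end{conj}

The corresponding prediction for zero-cycles goes back to Colliot-Th\'el\`ene, Sansuc, Kato and Saito. We use the formulation of \cite[Conjecture~1.2]{HW20}.

\begin{conj}\label{conj:cycles}
For $X$ as above, the Brauer--Manin pairing gives an exact sequence
\begin{equation}\label{eq:E}
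\CH_0(X)\to\prod_{v\nmid\infty}\CH_0(X_{k_v})\times\prod_{v\mid\infty}\frac{\CH_0(X_{k_v})}{N_{\kb_v/k_v}\CH_0(X_{\kb_v})}\to\Hom(\Br(X),\Q/\Z).
\end{equation}
\end{conj}

For homogeneous spaces of connected linear groups, Borovoi \cite{Borovoi} proved Conjecture~\ref{conj:points} when the stabiliser is connected, and also when it is abelian and the group is semisimple and simply connected. Liang \cite{Liang} showed that Conjecture~\ref{conj:points} over all finite extensions of $k$ implies Conjecture~\ref{conj:cycles}. Neukirch \cite{Neukirch} and Harari \cite{Har07} treated certain finite solvable stabilisers, and Demarche and Lucchini Arteche \cite{DLA} reduced the case of arbitrary stabilisers to that of finite ones. Harpaz and Wittenberg then obtained the following two results \cite[Th\'eor\`emes~A and~B]{HW20}.

\begin{thmintro}\label{thm:A}
Let $X$ be a smooth proper variety over a number field. If $X$ is birational to a homogeneous space of a linear algebraic group, then \eqref{eq:E} is exact.
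\end{thmintro}

\begin{thmintro}\label{thm:B}
Let $V$ be a homogeneous space of a semisimple simply connected group over a number field $k$, with finite geometric stabiliser $H$. Suppose that $H$ has a filtration with cyclic quotients by normal subgroups stable under the outer Galois action. Then $X(k)$ is dense in $X(\A_k)^{\Br(X)}$ for every smooth proper variety $X$ birational to~$V$.
\end{thmintro}

Their proofs extend descent under tori to transcendental Brauer classes and fibre the resulting torsors over quasi-trivial tori. Theorem~\ref{thm:B} then rests on a refinement of Harari's fibration theorem \cite{Har94,Har97}. Theorem~\ref{thm:A} is proved by a second induction, on a strengthened form of Conjecture~\ref{conj:cycles}, using the fibration theorem for zero-cycles of \cite{HW16} and the reduction theorem of \cite{DLA}. This geometric method has since led to supersolvable descent \cite{HW24}, to a descent theorem for zero-cycles \cite{Linh} and, through a much harder fibration theorem, to Demeio's extension of Theorem~\ref{thm:B} to solvable stabilisers \cite{Demeio}. The refinement of Theorem~\ref{thm:A} by Linh and Wang \cite{LW} takes that theorem as an input.

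The purpose of this article is to prove Theorems~\ref{thm:A} and~\ref{thm:B} without descent under tori, without these fibration theorems and without \cite{DLA}. The arithmetic results that we quote are collected in Reminder~\ref{rem:inputs}. All of them predate \cite{HW20}, and none concerns homogeneous spaces with nontrivial stabiliser.

\medskip
We work with an extension $E$ of the absolute Galois group by $H$, and with its Brauer--Manin pairing in the sense of P\'al and Schlank \cite{PS}. From \cite{HW20} we keep the order of the induction: first solve the problem for a cyclic quotient $H/N$, then solve the resulting problem with kernel $N$. The difficulty is that the second problem has a Brauer group of its own, which depends on the solution chosen for the first. We get around it by the following observation: \emph{up to cochains on the Galois group, the relevant Brauer classes of the second problem are given by cochains on a finite group that is known in advance}. These finitely many cochains need not be cocycles. Their coboundaries, however, are killed by replacing the quotient of order $p$ with a suitable cyclic group of order $p^m$, and this replacement creates no new obstruction. Only finitely many Brauer classes then have to be controlled, and Poitou--Tate duality suffices for that.

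For Theorem~\ref{thm:A}, we pass to Sylow subgroups as in \cite[\S5.5, \S7.2]{HW20} and note that the spaces so obtained are supersolvable in the sense of Theorem~\ref{thm:B}, Galois action included. Liang's theorem therefore applies to them, and no second arithmetic induction is needed.

\medskip
In \S\ref{sec:brauer} we state the theorem on embedding problems and describe their Brauer classes. We prove that theorem in \S\ref{sec:cyclic}. These two sections contain no algebraic geometry. Theorem~\ref{thm:B} is deduced in \S\ref{sec:points} and Theorem~\ref{thm:A} in \S\ref{sec:cycles}.

\bigskip
\emph{Notation and terminology.}
Throughout, $k$ is a number field, $\Omega$ its set of places and $\Gamma=\Gal(\kb/k)$. We fix embeddings $\kb\subset\kb_v$, hence decomposition groups $\Gamma_v\subset\Gamma$. We write $\mu=\bigcup_n\mu_n$ for the roots of unity in $\kb$ and $\chi:\Gamma\to\widehat\Z^*$ for the cyclotomic character. A group mapping to $\Gamma$ acts on $\mu$ through $\chi$. Since $\kb^*/\mu$ is uniquely divisible, $H^i(k,\mu)=H^i(k,\kb^*)$ for $i\geq2$, and likewise over $k_v$. Cochains are continuous and written additively, and inflation is left out of the notation. ``Almost all'' means all but finitely many. A \emph{model} of a variety is a smooth proper variety birational to it.

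\begin{reminder}\label{rem:inputs}
The following hold over every number field $k$.
\begin{enumerate}
\item[(a)] The sequence $0\to\Br(k)\to\bigoplus_v\Br(k_v)\to\Q/\Z\to0$ is exact \cite[(8.1.17)]{NSW}. Moreover $H^3(k,\mu)=0$ and $H^2(k,\Q/\Z)=0$ (Tate; see \cite[\S11.4]{Tate} and \cite[\S6, Theorem~4]{Serre}).
\item[(b)] Let $M$ be a finite $\Gamma$-module and $M^*=\Hom(M,\mu)$. The cup product puts the finite groups $H^1(k_v,M)$ and $H^1(k_v,M^*)$ in duality. Let $\Sigma\subset\Omega$ be a finite set containing the infinite places, those dividing $|M|$ and those at which $M$ is ramified. The groups $H^1_\Sigma$ of classes unramified outside $\Sigma$ are finite, and the sequence
\[
H^1_\Sigma(k,M)\to\prod_{v\in\Sigma}H^1(k_v,M)\to\Hom(H^1_\Sigma(k,M^*),\Q/\Z)
\]
is exact (Poitou, Tate; see \cite[(7.2.6), (8.3.20), (8.6.10)]{NSW}).
\item[(c)] A semisimple simply connected group $G$ has the following property (Kneser, Harder, Chernousov; see \cite[Theorems~6.6 and~7.8]{PR}):
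\begin{itemize}
\item[$(*)$] $G(k)$ is dense in $\prod_vG(k_v)$, and the map $H^1(k,G)\to\prod_{v\mid\infty}H^1(k_v,G)$ has trivial kernel.
\end{itemize}
\item[(d)] Let $X^0$ be a dense open subset of a smooth, proper, geometrically irreducible variety $X$. A class in $\Br(X^0)$ that vanishes on $X^0(k_v)$ for almost all $v$ belongs to $\Br(X)$ (Harari \cite[Th\'eor\`eme~2.1.1]{Har94}).
\item[(e)] Let $X$ be smooth, proper and rationally connected. If $X_K$ satisfies Conjecture~\ref{conj:points} for every finite extension $K/k$, then \eqref{eq:E} becomes exact when its first two terms $M$ are replaced by $\varprojlim_n M/nM$ (Liang \cite[Theorems~A and~B]{Liang}).
\end{enumerate}
\end{reminder}

\section{The Brauer group of an embedding problem}\label{sec:brauer}

\subsection{Statement}

By an \emph{embedding problem} $E$ with \emph{kernel} $H$ we mean an exact sequence of profinite groups
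\[
1\to H\to E\to\Gamma\to1
\]
with $H$ finite. Morphisms are continuous homomorphisms over $\Gamma$. We call $E$ \emph{supersolvable} if $H$ has a filtration with cyclic quotients by subgroups that are normal in $E$. A \emph{section} is a morphism $\Gamma\to E$, and a \emph{local section} at $v$ is a continuous homomorphism $\Gamma_v\to E$ over $\Gamma$. We write $s_v\sim t_v$ if two local sections are conjugate under $H$.

Let $\Br(E)=H^2(E,\mu)$, a torsion group. The classes coming from $H^2(\Gamma,\mu)=\Br(k)$ are called \emph{constant}. For $\beta\in\Br(E)$ and a local section $s_v$, the value
\[
\beta(s_v)=\inv_v(s_v^*\beta)\in\Q/\Z
\]
depends only on the conjugacy class of $s_v$. A family $(s_v)_{v\in\Omega}$ is \emph{orthogonal} to $\beta$ if almost all the $\beta(s_v)$ vanish and their sum is zero. Every family is orthogonal to the constant classes. Finally, let $\Br_\omega(E)\subset\Br(E)$ be the group of classes that, for almost all $v$, vanish on every local section at $v$. It contains the constant classes.

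\begin{thm}\label{thm:embedding}
Let $E$ be a supersolvable embedding problem and $(s_v)_{v\in\Omega}$ a family of local sections orthogonal to $\Br_\omega(E)$. For every finite $S\subset\Omega$, there is a section $s$ of $E$ such that $s|_{\Gamma_v}\sim s_v$ for all $v\in S$.
\end{thm}

\subsection{Preliminary remarks}

Let $E$ be any embedding problem, with kernel $H$. A \emph{level} of $E$ is an open normal subgroup $U$ with $U\cap H=1$. It centralises $H$. Its \emph{field} is the finite Galois extension $L/k$ fixed by the image of $U$ in $\Gamma$. Every sufficiently small open normal subgroup is a level whose field contains a given number field. We have
\[
E=(E/U)\times_{\Gal(L/k)}\Gamma,
\]
so that a local section is the same as a lift of $\Gamma_v\to\Gal(L/k)$ to the finite group $E/U$.

A class $\beta\in\Br(E)$ killed by $n$ comes from $H^2(E,\mu_n)$, hence from an extension
\[
1\to\mu_n\to\tE\to E\to1.
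\]
We say that $\tE$ \emph{represents} $\beta$. It is itself an embedding problem, and $\mu_n$ is central in its kernel $\tH$. Since $H^2(k_v,\mu_n)$ injects into $\Br(k_v)$, we have $\beta(s_v)=0$ if and only if $s_v$ lifts to $\tE$.

The next lemma is a criterion of the kind used to compute unramified Brauer groups in \cite{Bogomolov,Demarche,LA,LS}. Testing classes at almost all places follows \cite{Har07}.

\begin{lem}\label{lem:power}
Let $\tE$ represent a class $\beta\in\Br_\omega(E)$, and let $x\in\tE$ and $y\in\tH$. If the relation $xyx^{-1}=y^{\chi(x)}$ holds modulo $\mu_n$, then it holds in $\tE$.
\end{lem}

\begin{proof}
Let $e=|\tH|$, and choose a level $U$ of $\tE$ whose field $L$ contains $\mu_e$. By Chebotarev's theorem, there is a finite place $v\nmid e$, unramified in $L$, such that $\beta$ vanishes on all local sections at $v$ and the Frobenius at $v$ is conjugate to the image of $x$ in $\Gal(L/k)$. After conjugating the pair $(x,y)$, we may assume that these two elements of $\Gal(L/k)$ are equal. The order $q$ of the residue field then satisfies $q\equiv\chi(x)\pmod e$.

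The tame quotient of $\Gamma_v$ is the profinite group generated by a Frobenius $\sigma$ and a generator $\tau$ of inertia, with the single relation $\sigma\tau\sigma^{-1}=\tau^q$ \cite[(7.5.3)]{NSW}. Thus $\sigma\mapsto x$, $\tau\mapsto y$ defines a homomorphism $\Gamma_v\to\tE/\mu_nU$, that is, a local section of $E$. By the choice of $v$, it lifts to $\tE/U$. The lift sends inertia into $\tH$, so it is tame. It maps $\sigma$ to $\zeta x$ and $\tau$ to $\zeta'y$ for some $\zeta,\zeta'\in\mu_n$. The tame relation now reads $(\zeta')^q\,xyx^{-1}=(\zeta')^q\,y^q$ in $\tH\subset\tE/U$.
\end{proof}

\subsection{Cochains on a finite quotient}

For a homogeneous space with a rational point, Lucchini Arteche \cite{LA} showed that the normalised unramified Brauer group comes from the cohomology of a finite group. We need a version that does not assume the existence of a section, and for this we allow cochains in place of cocycles.

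\begin{prop}\label{prop:cochains}
Let $E$ be an embedding problem with kernel $H$. Let $n$ be a positive multiple of $2|H|^2$, and let $U$ be a level whose field contains $\mu_{n|H|}$. Put $\cG=E/U$. Every $\beta\in\Br_\omega(E)$ is the class of a cocycle $b+a$ with
\[
b\in C^2(\cG,\mu_n),\qquad a\in C^2(\Gamma,\mu),\qquad db\in Z^3(\cG/H,\mu_n).
\]
\end{prop}

\begin{proof}
The groups $H^1(H,\mu)$ and $H^2(H,\mu)$ are killed by $|H|$, so $|H|^2\beta$ is constant by the Hochschild--Serre spectral sequence. Hence $n\beta$ comes from $2\Br(k)$, which is divisible by Reminder~\ref{rem:inputs}(a). Subtracting a constant class, we may assume that $n\beta=0$.

Represent $\beta$ by an extension $\tE$ of $E$ by $\mu_n$. The inverse images $\tH$ and $\tU$ of $H$ and $U$ are normal in $\tE$, and $\tH\cap\tU=\mu_n$. For $x\in\tU$ we have $\chi(x)\equiv1$ modulo $n|H|=|\tH|$. By Lemma~\ref{lem:power}, the groups $\tH$ and $\tU$ therefore commute.

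Let $\Delta=\cG/H$. Choose a lift $t_\delta\in\tE$ of each $\delta\in\Delta$, denote conjugation by $t_\delta$ by $z\mapsto{}^\delta z$, and write $t_\delta t_{\delta'}=h_{\delta,\delta'}u_{\delta,\delta'}t_{\delta\delta'}$ with $h_{\delta,\delta'}\in\tH$ and $u_{\delta,\delta'}\in\tU$. For $g\in\cG$ above $\delta$, choose $h(g)\in\tH$ such that $h(g)t_\delta$ maps to $g$. For $\gamma\in\Gamma$ above $\delta$, choose $u(\gamma)\in\tU$, continuously in $\gamma$, such that $u(\gamma)t_\delta$ maps to $\gamma$. Then $(g,\gamma)\mapsto h(g)u(\gamma)t_\delta$ is a set-theoretic section of $\tE\to E=\cG\times_\Delta\Gamma$. As $\tH$ and $\tU$ commute, its factor set is
\[
\bigl(h(g)\cdot{}^\delta h(g')\cdot h_{\delta,\delta'}\cdot h(gg')^{-1}\bigr)\,
\bigl(u(\gamma)\cdot{}^\delta u(\gamma')\cdot u_{\delta,\delta'}\cdot u(\gamma\gamma')^{-1}\bigr).
\]
The first factor lies in $\tH$, the second in $\tU$, and their product in $\tH\cap\tU=\mu_n$. So both lie in $\mu_n$; call them $b(g,g')$ and $a(\gamma,\gamma')$. The function $db=-da$ on $E^3$ factors through both $\cG^3$ and $\Gamma^3$, hence through $\Delta^3$.
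\end{proof}

\begin{cor}\label{cor:finite}
The group $\Br_\omega(E)$ is finite modulo constant classes. In particular, there is a finite set of places outside which $\beta(s_v)$ is independent of $s_v$ for all $\beta\in\Br_\omega(E)$.
\end{cor}

\begin{proof}
There are finitely many $b$, and two classes with the same $b$ differ by a constant class.
\end{proof}

\section{Cyclic quotients}\label{sec:cyclic}

\subsection{Solving a cyclic quotient}

We begin with the analogue of Harari's formal lemma \cite{Har94}. With our definition of $\Br_\omega$, it is a statement about finite abelian groups.

\begin{lem}\label{lem:formal}
Let $(s_v)_{v\in\Omega}$ be a family of local sections of $E$ orthogonal to $\Br_\omega(E)$, and let $B\subset\Br(E)$ and $S\subset\Omega$ be finite subsets. There are a finite set $S'\supset S$ and local sections $(t_v)_{v\in S'}$ such that $t_v=s_v$ for $v\in S$ and $\sum_{v\in S'}\beta(t_v)=0$ for all $\beta\in B$.
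\end{lem}

\begin{proof}
We may assume that $B$ is a subgroup. Each local section defines a character of $B$. Call a character \emph{recurrent} if it arises in this way at infinitely many places, and let $R$ be the group generated by the recurrent characters. Enlarge $S$ so that every local section outside $S$ defines a recurrent character. The annihilator of $R$ is then $B\cap\Br_\omega(E)$, and its elements vanish on all local sections outside $S$. By hypothesis, the character $\beta\mapsto-\sum_{v\in S}\beta(s_v)$ kills this annihilator, so it belongs to $R$. Since $R$ is finite, this character is a sum of recurrent characters. Realise the summands at distinct places outside $S$.
\end{proof}

The following proposition uses auxiliary places that split completely, a device familiar from the work of Scholz, Reichardt and Neukirch \cite{Neukirch}.

\begin{prop}\label{prop:cyclic}
Let $M$ be a finite $\Gamma$-module that is cyclic as a group, and let $f:E\to M\rtimes\Gamma$ be a surjective morphism of embedding problems. Let $(s_v)$, $B$ and $S$ be as in Lemma~\ref{lem:formal}. There are a section $c$ of $M\rtimes\Gamma$ and local sections $(t_v)_{v\in\Omega}$ of $E$ such that:
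\begin{enumerate}
\item[(i)] $f\circ t_v=c|_{\Gamma_v}$ for all $v\in\Omega$;
\item[(ii)] $t_v\sim s_v$ for all $v\in S$;
\item[(iii)] $(t_v)_{v\in\Omega}$ is orthogonal to $B$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tE$ be the fibre product over $E$ of extensions representing the elements of $B$, so that $B$ vanishes on every local section that lifts to $\tE$. Let $\tH$ be the kernel of $\tE\to\Gamma$ and $e=|\tH|$. Choose a level $U$ of $\tE$ that maps into the subgroup $\Gamma$ of $M\rtimes\Gamma$ and whose field $L$ contains $\mu_e$. Then $\Gal(\kb/L)$ acts trivially on $M$ and $M^*$, and $\tE/U$ surjects onto $M\rtimes\Gal(L/k)$. Enlarge $S$ so that it contains the infinite places, those dividing $e$ and those ramified in $L$.

We identify sections of $M\rtimes\Gamma$ with $1$-cocycles. For $v\notin S$, we claim that \emph{a local section of $M\rtimes\Gamma$ at $v$ lifts to $\tE$ if it is unramified or if $v$ splits completely in $L$}. We must lift a homomorphism $\Gamma_v\to M\rtimes\Gal(L/k)$ to $\tE/U$. In the first case it factors through $\widehat\Z$, so it lifts. In the second case it takes values in $M$ and factors through $\Gamma_v^{\mathrm{ab}}/e\simeq(\Z/e\Z)^2$. This is a free $\Z/e\Z$-module, so the homomorphism lifts to any cyclic subgroup of $\tH$ that maps onto $M$. Such a subgroup exists because $M$ is cyclic.

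Let $\iota\in H^1(M\rtimes\Gamma,M)$ be the class of the cocycle $(a,\gamma)\mapsto a$. Apply Lemma~\ref{lem:formal} to $B$ together with the finitely many classes $f^*(\iota\smile\xi)$, for $\xi\in H^1(L/k,M^*)$. We obtain $S'$ and $(t_v)_{v\in S'}$. If $c_v\in H^1(k_v,M)$ denotes the class of $f\circ t_v$, then the character
\[
\lambda:H^1(k,M^*)\to\Q/\Z,\qquad\xi\mapsto\sum_{v\in S'}\inv_v(c_v\smile\xi)
\]
vanishes on $H^1(L/k,M^*)$.

A class $\xi$ outside $H^1(L/k,M^*)$ restricts to a nonzero homomorphism on $\Gal(\kb/L)$. By Chebotarev's theorem, it is nonzero at infinitely many places that split completely in $L$. Since $H^1_{S'}(k,M^*)$ is finite, there is a finite set $T$ of such places, disjoint from $S'$, such that every class in $H^1_{S'}(k,M^*)$ vanishing at $T$ lies in $H^1(L/k,M^*)$. Put $\Sigma=S'\cup T$. Then $\lambda$ kills the kernel of
\[
H^1_\Sigma(k,M^*)\to\prod_{v\in T}H^1(k_v,M^*).
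\]
By local duality, we can choose $c_v\in H^1(k_v,M)$ for $v\in T$ so that $(c_v)_{v\in\Sigma}$ is orthogonal to $H^1_\Sigma(k,M^*)$. Reminder~\ref{rem:inputs}(b) now gives a cocycle $c$, unramified outside $\Sigma$, with class $c_v$ at each $v\in\Sigma$.

For $v\in S'$, the local sections $f\circ t_v$ and $c|_{\Gamma_v}$ are conjugate under $M$. As $f$ is surjective, we can make them equal by conjugating $t_v$. For $v\notin S'$, the claim provides a lift of $c|_{\Gamma_v}$ to $\tE$. We let $t_v$ be its image in $E$, on which $B$ vanishes. Conditions (i)--(iii) follow.
\end{proof}

\subsection{Enlarging a quotient of prime order}\label{subsec:enlarge}

Let $C$ be a $\Gamma$-module of prime order $p$. There is a character $\theta:\Gamma\to\Z_p^*$, of order dividing $p-1$, such that $\Gamma$ acts on $C$ through $\chi\theta$. For $m\geq1$, let $C_m$ be the group $\Z/p^m\Z$ with $\Gamma$ acting through $\chi\theta$, and put $P_m=C_m\rtimes\Gamma$. Thus $C_1\simeq C$. The extension $k'/k$ cut out by $\theta$ has degree prime to $p$, and over $k'$ the inverse system $(C_m)$ is isomorphic to $(\mu_{p^m})$.

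\begin{lem}\label{lem:Pm}
\begin{enumerate}
\item[(i)] An extension of $\Gamma$ by the module $C$ that has a local section at every place is isomorphic to $P_1$.
\item[(ii)] Every local section of $P_1$ lifts to $P_m$.
\item[(iii)] Every class in $H^3(P_1,\mu)$ vanishes in $H^3(P_m,\mu)$ for $m$ large enough.
\end{enumerate}
\end{lem}

\begin{proof}
The group $H^2(k,C)$ injects into $H^2(k',\mu_p)\subset\Br(k')$, so (i) follows from Reminder~\ref{rem:inputs}(a).

For (ii), we need $H^1(k_v,C_m)\to H^1(k_v,C_1)$ to be onto. This holds over the completions of $k'$ by Kummer theory, hence over $k_v$ by restriction and corestriction.

For (iii), let $C_\infty=\varprojlim C_m\simeq\Z_p$, so that $\varinjlim H^3(P_m,\mu)=H^3(C_\infty\rtimes\Gamma,\mu)$. As $\Z_p$ has cohomological dimension $1$, the only terms of the Hochschild--Serre spectral sequence that contribute to this group are $H^3(k,\mu)$ and $H^2(k,\Hom(C_\infty,\mu))$. The second injects into $H^2(k',\Q_p/\Z_p)$. Both vanish by Reminder~\ref{rem:inputs}(a).
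\end{proof}

\begin{lem}\label{lem:enlarge}
Let $E\to P_1$ be a surjective morphism and $E'=E\times_{P_1}P_m$. Every local section of $E$ lifts to $E'$, and the inflation map $\Br_\omega(E)\to\Br_\omega(E')$ is onto.
\end{lem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:Pm}(ii). Let $A\subset C_m$ be the kernel of $E'\to E$. Represent $\beta\in\Br_\omega(E')$ by an extension $\tE$ of $E'$ by $\mu_n$, and let $\tA\subset\tE$ be the inverse image of $A$. Since $A$ is cyclic and acts trivially on the divisible group $\mu$, we have $H^2(A,\mu)=0$. After enlarging $n$, the set $J$ of homomorphic sections of $\tA\to A$ is therefore nonempty. It is a torsor under the $p$-group $\Hom(A,\mu_n)$, and $\tE$ acts on it by conjugation.

An element $x\in\tE$ with $\theta(x)=1$ acts on $A$ by $y\mapsto y^{\chi(x)}$. By Lemma~\ref{lem:power}, it acts on $\tA$ by the same formula, so it acts trivially on $J$. The action on $J$ thus factors through $\Gal(k'/k)$. This group has order prime to $p$, so it has a fixed point $j\in J$. Now $j(A)$ is normal in $\tE$, and $\tE/j(A)$ represents a class of $\Br(E)$ that inflates to $\beta$. That class lies in $\Br_\omega(E)$ because every local section of $E$ lifts to $E'$.
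\end{proof}

\subsection{Proof of Theorem~\ref{thm:embedding}}

We argue by induction on the order of the kernel $H$, the case $H=1$ being trivial. Refining the filtration of $H$, we find a subgroup $N\subset H$ of prime index $p$ that is normal in $E$ and is filtered, with cyclic quotients, by normal subgroups of $E$. We use the notation of \S\ref{subsec:enlarge} for $C=H/N$. By Lemma~\ref{lem:Pm}(i), we may identify $E/N$ with $P_1$.

Let $n=2|H|^2$. Choose a level $U$ of $E$ whose field $L$ contains $\mu_{n|H|}$, and put $\cG=E/U$. Choose a finite place $w\notin S$ that splits completely in $L$ and lies outside the finite set of Corollary~\ref{cor:finite}. Replace $s_w$ by the local section given by an unramified homomorphism $\Gamma_w\to\cG$ sending Frobenius to an element of $H\setminus N$, and add $w$ to $S$. The family $(s_v)$ is still orthogonal to $\Br_\omega(E)$.

Consider the finite set
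\[
\mathcal B=\{\,b\in C^2(\cG,\mu_n)\ :\ db\in Z^3(\cG/N,\mu_n)\,\}.
\]
The group $\cG/N$ is a quotient of $P_1$. By Lemma~\ref{lem:Pm}(iii), there are an integer $m$ and cochains $a_b\in C^2(P_m,\mu)$ such that $db=da_b$ on $P_m$ for all $b\in\mathcal B$. On $E'=E\times_{P_1}P_m$, the cochain $b-a_b$ is a cocycle. Let $\beta_b\in\Br(E')$ be its class.

By Lemma~\ref{lem:enlarge}, the family $(s_v)$ lifts to a family of local sections of $E'$, and this lift is orthogonal to $\Br_\omega(E')$. Apply Proposition~\ref{prop:cyclic} to it, with the projection $f:E'\to P_m$, the set $\{\beta_b\}_{b\in\mathcal B}$ and the set $S$. We obtain a section $c$ of $P_m$ and local sections $(t_v)_{v\in\Omega}$ of $E'$. The group
\[
F=f^{-1}(c(\Gamma))
\]
is a supersolvable embedding problem with kernel $N$, and the $t_v$ are local sections of $F$.

We claim that $(t_v)$ is orthogonal to $\Br_\omega(F)$. The image of $F\to\cG$ surjects onto $\cG/H$ and contains $N$. Because of the place $w$, it also contains an element of $H\setminus N$. So $F\to\cG$ is onto, and its kernel is a level of $F$ whose field contains $L$. By Proposition~\ref{prop:cochains} applied to $F$, every $\beta\in\Br_\omega(F)$ is the class of a cocycle $b+a$ with $b\in\mathcal B$ and $a\in C^2(\Gamma,\mu)$. On the other hand, $\beta_b|_F$ is the class of $b-c^*a_b$. The difference $a+c^*a_b$ is a cocycle on $\Gamma$, so $\beta-\beta_b|_F$ is constant. As $(t_v)$ is orthogonal to $\beta_b$, it is orthogonal to $\beta$.

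By induction, $F$ has a section whose restriction to $\Gamma_v$ is conjugate to $t_v$ for each $v\in S$. Its image in $E$ is the required section. \qed

\begin{rmk}
This already shows that every supersolvable finite group $H$ is a Galois group over $k$. Take $E=H\times\Gamma$ and start from the trivial local sections. By Corollary~\ref{cor:finite}, we may prescribe each element of $H$ as a Frobenius at some place without losing orthogonality. Theorem~\ref{thm:embedding} gives a homomorphism $\Gamma\to H$ whose image meets every conjugacy class and hence equals $H$.
\end{rmk}

\begin{rmk}
The set $\mathcal B$ plays the role of the Brauer group of the generic fibre in \cite{Har94}, or of the horizontal Brauer group in \cite{Demeio}, where an obstruction in degree $3$ also appears. We used cyclicity to kill this obstruction in Lemma~\ref{lem:Pm}(iii), and also in Proposition~\ref{prop:cyclic} and Lemma~\ref{lem:enlarge}. The argument does not give Demeio's theorem on solvable kernels.
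\end{rmk}

\section{Rational points of homogeneous spaces}\label{sec:points}

\subsection{The extension attached to a homogeneous space}\label{subsec:dictionary}

We recall a dictionary that goes back to Springer \cite{Springer}. Let $G$ be a connected linear group over $k$, and give $G(\kb)$ the discrete topology. If $V$ is a homogeneous space of $G$, then $G(\kb)\rtimes\Gamma$ acts on $V(\kb)$ by $(g,\gamma)y=g\gamma(y)$. Fix $\bar x\in V(\kb)$. Its stabiliser $E$ is an open subgroup of $G(\kb)\rtimes\Gamma$, and an extension of $\Gamma$ by the geometric stabiliser $H=E\cap G(\kb)$.

Conversely, let $E'\subset E$ be an open subgroup such that $H'=E'\cap G(\kb)$ is Zariski closed, and let $\Gal(\kb/k')$ be its image in $\Gamma$. Let $\gamma\in\Gal(\kb/k')$ act on $G_{\kb}/H'$ by $g'H'\mapsto\gamma(g')g^{-1}H'$, where $(g,\gamma)\in E'$. Galois descent yields a homogeneous space $V_{E'}$ of $G_{k'}$, with extension $E'$, and an equivariant morphism $V_{E'}\to V$. If $[E:E']$ is finite, this morphism is finite \'etale of degree $[E:E']$.

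Suppose that $H$ is finite. Then $E$ is an embedding problem, and the orbit map $G_{\kb}\to V$ of $\bar x$ is a profinite \'etale Galois covering with group $E$, acting by $g'\mapsto\gamma(g')g^{-1}$. When $G$ is semisimple and simply connected, this is the universal covering, so that $E=\pi_1(V,\bar x)$. The outer Galois action on $H$ is by definition induced by conjugation in $E$. The hypothesis of Theorem~\ref{thm:B} thus says exactly that $E$ is supersolvable.

\subsection{Supersolvable finite stabilisers}

By Reminder~\ref{rem:inputs}(c), the following statement contains Theorem~\ref{thm:B}.

\begin{thm}\label{thm:points}
Let $G$ be a connected linear group over $k$ with property $(*)$. Let $V$ be a homogeneous space of $G$ such that $H$ is finite and $E$ is supersolvable. Then $X(k)$ is dense in $X(\A_k)^{\Br(X)}$ for every model $X$ of $V$.
\end{thm}

\begin{proof}
Write a point $x_v\in V(k_v)$ as $g_v\bar x$, with $g_v\in G(\kb_v)$. The fibre of the covering $G_{\kb}\to V$ at $x_v$ is described by the local section
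\[
s_v(\gamma)=(g_v^{-1}\gamma(g_v),\gamma)
\]
of $E$. Changing the choice of $g_v$ amounts to conjugating $s_v$ by an element of $H$. The covering also induces a map $\Br(E)\to H^2_{\text{\'et}}(V,\mu)\to\Br(V)$, written $\beta\mapsto\beta_V$, and $\inv_v\beta_V(x_v)=\beta(s_v)$ by functoriality. Let $X^0$ be a common dense open subset of $X$ and $V$. By Reminder~\ref{rem:inputs}(d), we have $\beta_V\in\Br(X)$ for all $\beta\in\Br_\omega(E)$.

Let $(x_v)\in X(\A_k)^{\Br(X)}$, to be approximated at a finite set $S$ containing the infinite places. The set $X^0(k_v)$ is dense in $X(k_v)$, evaluation of a Brauer class is locally constant, and $\Br_\omega(E)$ is finite modulo constants. We may therefore move each $x_v$ slightly into $X^0(k_v)$ without changing $\beta_V(x_v)$ for any $\beta\in\Br_\omega(E)$. The associated family $(s_v)$ is then orthogonal to $\Br_\omega(E)$.

Theorem~\ref{thm:embedding} gives a section $\gamma\mapsto(z_\gamma,\gamma)$ of $E$. Here $z$ is a $1$-cocycle with values in $G(\kb)$, and for suitable choices of the $g_v$ we have $z_\gamma=g_v^{-1}\gamma(g_v)$ for all $v\in S$ and $\gamma\in\Gamma_v$. By $(*)$, there is $g\in G(\kb)$ such that $z_\gamma=g^{-1}\gamma(g)$ for all $\gamma\in\Gamma$. It follows that $x=g\bar x$ lies in $V(k)$ and that $g_vg^{-1}\in G(k_v)$ for $v\in S$. By $(*)$ again, some $g_0\in G(k)$ is arbitrarily close to $g_vg^{-1}$ for all $v\in S$. Then $g_0x$ lies in $X^0(k)$ and is arbitrarily close to $x_v$ for $v\in S$.
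\end{proof}

\section{Zero-cycles on homogeneous spaces}\label{sec:cycles}

For a smooth proper variety $X$ over $k$, let $h(X)$ be the homology group of the complex \eqref{eq:E}. It is additive over connected components. If $X$ is a variety over a finite extension $k'$ of $k$, the complex is the same whether it is formed over $k'$ or over $k$. Indeed, $X\otimes_kk_v=\coprod_{w\mid v}X\otimes_{k'}k'_w$, and corestriction preserves local invariants.

\subsection{Two general lemmas}

The first lemma removes the completions from Liang's theorem; compare \cite[Rappel~1.3]{HW20}. The second is the usual transfer argument, as in \cite[\S7.2]{HW20}.

\begin{lem}\label{lem:liang}
Under the hypotheses of Reminder~\ref{rem:inputs}(e), we have $h(X)=0$.
\end{lem}

\begin{proof}
For every field $K\supset k$, the kernel $A_0(X_K)$ of the degree map has finite exponent \cite[Proposition~11]{CT05}. So $\CH_0(X_K)\simeq A_0(X_K)\oplus\Z$ embeds into its completion $A_0(X_K)\oplus\widehat\Z$. As $\widehat\Z/\Z$ is torsion-free, its image consists of the elements whose degree lies in $\Z$. The archimedean factors of \eqref{eq:E} are killed by $2$ and are unchanged by completion.

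Let $(z_v)$ be orthogonal to $\Br(X)$. By Reminder~\ref{rem:inputs}(e), it is the image of an element $z$ of the completion of $\CH_0(X)$. For a finite place $v$ we have $\deg z=\deg z_v\in\Z$. Hence $z\in\CH_0(X)$.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $W\to V$ be a morphism of smooth irreducible varieties over $k$ whose generic fibre has a closed point of degree $d$. If $h$ vanishes on all models of $W$, then $d\cdot h(X)=0$ for every model $X$ of $V$.
\end{lem}

\begin{proof}
Shrink $V$ so that it is open in $X$, and replace $W$ by the inverse image. By the theorems of Nagata and Hironaka, $W\to V$ extends to a morphism $f:Y\to X$ from a smooth compactification of $W$. Let $i:X'\to Y$ be a resolution of the closure of the given point. Then $f\circ i$ is finite \'etale of degree $d$ over a dense open subset $X^0\subset X$.

Let $(z_v)$ be orthogonal to $\Br(X)$. By the moving lemma \cite[p.~599]{CT05}, we can represent each $z_v$ by a cycle supported in $X^0_{k_v}$. Let $z'_v$ be its inverse image in $X'_{k_v}$. For $\alpha\in\Br(X')$, the corestriction of $\alpha$ to $k(X)$ is unramified, and its value on $z_v$ is the value of $\alpha$ on $z'_v$. So $(z'_v)$ is orthogonal to $\Br(X')$, and $(i_*z'_v)$ is orthogonal to $\Br(Y)$. The latter family comes from some $y\in\CH_0(Y)$, and $f_*y$ maps to $(dz_v)$.
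\end{proof}

\subsection{Reduction to finite stabilisers}

The next proposition adapts to homogeneous spaces without a rational point the reduction of torsors to a finite subgroup due to Chernousov, Gille and Reichstein \cite{CGR}. Related constructions appear in \cite{Springer} and \cite{DLA}, and the case of an algebraically closed base field is used in \cite{LW}.

\begin{prop}\label{prop:finite}
Let $V$ be a homogeneous space of a connected linear group $G$ over $k$, with geometric stabiliser $H$ of positive dimension. There are a homogeneous space $W$ of $G$ over $k$, whose geometric stabiliser has smaller dimension, and a morphism $W\to V$ admitting a rational section.
\end{prop}

\begin{proof}
We use the notation of \S\ref{subsec:dictionary} and identify groups over $\kb$ with their $\kb$-points. Let $K=k(V)$, and let $H_\eta\subset G_K$ be the stabiliser of the generic point of $V$. Let $T$ be a maximal torus of the identity component $H^0$.

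Suppose first that $T$ is not normal in $H^0$. The normaliser $E'$ of $T$ in $E$ is open, because $T$ is defined over a finite extension of $k$. It surjects onto $\Gamma$, because the maximal tori of $H^0$ are conjugate. The homogeneous space $W=V_{E'}$ has geometric stabiliser $N_H(T)$, which has smaller dimension than $H$. Through $gN_H(T)\mapsto(g\bar x,gTg^{-1})$, it parametrises the pairs formed by a point of $V$ and a maximal torus of its stabiliser. Since $H_\eta$ has a maximal torus defined over $K$ \cite[Theorem~18.2]{Borel}, the morphism $W\to V$ has a rational section.

Suppose now that $T$ is normal in $H^0$. Then $T$ is central and $H^0/T$ is unipotent, so $H^0$ is nilpotent. Its derived subgroup $D$ therefore has smaller dimension than $H$. The connected commutative group $A=H^0/D$ is divisible, and $A[n]$ is finite for all $n\geq1$. The group $E/D$ is an extension of the profinite group $\Pi=E/H^0$ by the discrete module $A$. Its class in $H^2(\Pi,A)$ is torsion, so it comes from $H^2(\Pi,A[n])$ for some $n$. In other words, there is a continuous set-theoretic section $r:\Pi\to E/D$ whose factor set takes values in $A[n]$.

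For each positive multiple $m$ of $n$, let $E_m\subset E$ be the inverse image of the open subgroup $A[m]\,r(\Pi)$ of $E/D$. It surjects onto $\Pi$, hence onto $\Gamma$, and $E_m\cap H$ contains $D$ with finite index. So $V_{E_m}$ is a homogeneous space of $G$ over $k$ whose stabiliser has dimension $\dim D$. The fibre of $V_{E_m}\to V$ at $\bar x$ is $H/(E_m\cap H)=A/A[m]$. The generic fibre $Z_m$ is thus a torsor under $A_\eta/A_\eta[m]$, where $A_\eta$ is the abelianisation of $H_\eta^0$.

Identify $A_\eta/A_\eta[m]$ with $A_\eta$ through multiplication by $m$. The projection $Z_n\to Z_{nd}$ is then equivariant with respect to multiplication by $d$, so that $[Z_{nd}]=d\,[Z_n]$ in $H^1(K,A_\eta)$. This group is torsion. Hence $Z_{nd}(K)\neq\varnothing$ for some $d\geq1$, and we take $W=V_{E_{nd}}$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:A}}

Let $X$ be a model of a homogeneous space $V$ of a linear group $G$. Each connected component of $V$ is a homogeneous space of $G^0$ over its field of constants, so we may assume that $G$ is connected.

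Take a Levi decomposition $G=R\rtimes G^{\mathrm{red}}$, with $R$ unipotent. Let $G^{\mathrm{sc}}$ be the simply connected cover of the derived group of $G^{\mathrm{red}}$, and let $Q$ be a quasi-trivial torus mapping onto the connected centre of $G^{\mathrm{red}}$. The group $R\rtimes(G^{\mathrm{sc}}\times Q)$ surjects onto $G$, and we replace $G$ by it. As a variety, $G$ is now the product of $G^{\mathrm{sc}}$ and an open subset of an affine space. Moreover $R$ and $Q$ have trivial $H^1$ over every extension of $k$. By Reminder~\ref{rem:inputs}(c), the group $G$ has property $(*)$ over every finite extension of $k$.

By Proposition~\ref{prop:finite} and Lemma~\ref{lem:transfer} with $d=1$, applied repeatedly, we may assume that the geometric stabiliser $H$ is finite. Let $E$ be the embedding problem attached to $V$, and $U$ a level of $E$. Fix a prime $p$, and let $E_p\subset E$ be the inverse image of a Sylow $p$-subgroup of $E/U$. Then $W=V_{E_p}$ is a homogeneous space of $G_{k'}$ for a finite extension $k'/k$, and $W\to V$ is finite of degree prime to $p$.

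The geometric stabiliser $H\cap E_p$ of $W$ embeds as a normal subgroup in the finite $p$-group $E_p/U$. It therefore has a filtration, with quotients of order $p$, by subgroups normal in $E_p$. So the embedding problem attached to $W$ is supersolvable, and it remains so over every finite extension of $k'$. The models of $W$ are geometrically unirational over $k'$, hence rationally connected. By Theorem~\ref{thm:points} and Lemma~\ref{lem:liang}, $h$ vanishes on all of them.

Lemma~\ref{lem:transfer} now shows that $h(X)$ is killed by an integer prime to $p$. As $p$ was arbitrary, $h(X)=0$. \qed

\end{document}
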